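\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Regularity for tug-of-war without noise]{Asymptotic $C^{1,\gamma}$-regularity and optimal trajectories for tug-of-war without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
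The values of tug-of-war without noise can have jumps as large as the step size $\eps$. We show that such jumps disappear wherever the limiting infinity harmonic function is smooth and has curved gradient lines. There the values satisfy an asymptotic $C^{1,\gamma}$-estimate in every dimension, and in the plane they agree with smooth functions up to $o(\eps^3)$. It follows that in the plane, and within this region, every optimal play converges to the diffusion found by Peres, Schramm, Sheffield and Wilson.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small scale structure of solutions to the \textit{dynamic programming principle (DPP)} of tug-of-war without noise,
\begin{equation}\label{dpp}
u^\eps(x)=\frac12\Big(\sup_{B_\eps(x)}u^\eps+\inf_{B_\eps(x)}u^\eps\Big).
\end{equation}
The game was introduced by Peres, Schramm, Sheffield and Wilson \cite{PSSW}. In each round a fair coin selects one of two players, who moves a token by less than $\eps$. One player maximizes and the other minimizes a payoff collected at the boundary. For a bounded Lipschitz payoff the values converge to a solution of $\Delta_\infty u=\langle D^2u\,Du,Du\rangle=0$, and
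\begin{equation}\label{rate}
|u^\eps-u|\le C\eps,
\end{equation}
see \cite[Theorem 1.3]{PSSW}.

For uniformly elliptic, translation invariant DPPs, Blanc, Parviainen and Rossi \cite{BPR} proved the asymptotic $C^{1,\gamma}$-estimate
\begin{equation}\label{c1g}
\Big|u^\eps(x)-2u^\eps\Big(\frac{x+y}2\Big)+u^\eps(y)\Big|\le C\big(|x-y|^{1+\gamma}+\eps^{1+\gamma}\big)
\end{equation}
and deduced that the discrete gradients converge. They single out tug-of-war games as lying beyond their method. For \eqref{dpp} there is a real obstruction: a staircase with steps of width and height $\eps$ is a solution. The $C^{1,\alpha}$-estimates for $u$, due to Evans and Savin \cite{ES} in the plane and to the recent preprint \cite{OAI} in higher dimensions, combine with \eqref{rate} to give \eqref{c1g} with $\eps$ in place of $\eps^{1+\gamma}$. That error is too large to determine either the discrete gradient or the moves of the players.

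We show that curvature removes the obstruction. Let $\cC$ be the set where $u$ is smooth and $D^2u\,Du\ne0$, so that the gradient lines of $u$ are curved. In the plane $C^2$ smoothness suffices. For Aronsson's solution $|x_1|^{4/3}-|x_2|^{4/3}$, for instance, $\cC$ is the complement of the axes. Theorem~\ref{thm:c1g} gives \eqref{c1g} locally in $\cC$, in every dimension. In the plane, Theorem~\ref{thm:smooth} gives
\[
u^\eps=U^\eps+o(\eps^3),\qquad \|U^\eps-u\|_{C^k}\le C_k\eps\quad\text{for all }k.
\]

The order $\eps^3$ is the one that governs the path of the token. Displacing each move sideways by $\eps^2$ costs a player only $O(\eps^3)$ per move, yet it changes the limiting drift. In \cite[Section 7]{PSSW} the diffusion
\begin{equation}\label{sde}
dX_t=\frac{Du}{|Du|}(X_t)\,dB_t+\frac{D^2u\,Du}{|Du|^2}(X_t)\,dt,
\end{equation}
with $B$ a real Brownian motion, is derived for players who optimize the limit $u\in C^2$ instead of the true value $u^\eps$. Atar and Budhiraja \cite{AB} obtained it from certain near optimal plays of a continuous time game. As far as we know, it has remained open whether \eqref{sde} describes optimal play in tug-of-war itself. Theorem~\ref{thm:traj} shows that in the plane it does, within $\cC$, for all optimal strategies. Without curvature this is false, even for affine $u$; see Section~\ref{sec:dis}.

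The mechanism is as follows. If both players optimize $u$, each move changes $u$ by about $\pm\eps|Du|$, while curvature makes $|Du|$ grow by a multiple of $\eps^2$. After $N$ moves, $u$ has changed by an integer multiple of $\eps|Du|$ plus a random amount of order $N^{3/2}\eps^3$. Thus the token forgets its position relative to any staircase. The difficulty is that the players optimize $u^\eps$, and their deviations might cancel this effect. Lemma~\ref{lem:shadow} gives a strategy that controls the deviations when the game starts near an extremum of $u^\eps-u$. We use it to bring an almost maximum and an almost minimum of $u^\eps-u$ together, and then we compare them by means of cones.

Earlier regularity estimates of H\"older and Lipschitz type for related games, such as \cite{PS,LPS,ALP,ABP}, draw on the random noise that \eqref{dpp} lacks. For $p$-harmonic approximations in the plane, $C^1$ convergence is studied by Xu \cite{Xu}. Several of our ingredients have precedents. The penalty in Lemma~\ref{lem:shadow} is a moving sup-convolution, and the strategy is related to the cancellation strategy of \cite{LPS}. Lemma~\ref{lem:couple} is a discrete relative of the coupling of the Kolmogorov diffusion in \cite{BCK}. Lemma~\ref{lem:cone} adapts the use of cones in the Liouville theorem of Crandall, Evans and Gariepy \cite{CEG}. The scheme of Section~\ref{sec:plane} is modelled on Savin's theory of small perturbations \cite{Sa}.

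Two questions are not settled here. We obtain no improvement at points where $u$ is not smooth. In dimension $n\ge3$ we identify the optimal directions but not the limiting trajectory, because the linearized equation need not be hypoelliptic there.

\section{Preliminaries}

Throughout, $n\ge2$, balls are open, and $u$ is infinity harmonic in an open set $\Omega\subset\R^n$. The functions $u^\eps$ satisfy \eqref{rate} in $\Omega$ and \eqref{dpp} whenever $\overline B_\eps(x)\subset\Omega$. They need not be continuous.

\begin{definition}
The set $\cC$ consists of the points of $\Omega$ near which $u$ is $C^\infty$ and $D^2u\,Du\neq0$. On $\cC$ we write
\[
\rho=|Du|,\qquad \nu=\frac{Du}{\rho},\qquad b=(D\nu)\nu=\frac{D\rho}{\rho},\qquad
\cL\phi=\langle D^2\phi\,\nu,\nu\rangle+2b\cdot D\phi .
\]
\end{definition}

The equation for $u$ says that $b\perp\nu$. If $n=2$, it is enough to assume $u\in C^2$. Indeed, $D^2u\,Du\ne0$ then forces $\det D^2u<0$, and the local Legendre transform satisfies $u^*_{\vartheta\vartheta}+\rho u^*_\rho=0$ in polar coordinates. This is a heat equation, so $u^*$ and $u$ are smooth; compare \cite{Ar}.

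We fix $\bar x\in\cC$, work in a small neighborhood of $\bar x$, and take $\eps$ small. Let $V$ be smooth with $DV\ne0$. Put $\nu_V=DV/|DV|$ and $b_V=(D\nu_V)\nu_V$. The maximum
\[
\mu(y,\eps)=\max_{|e|=1}\int_0^1DV(y+t\eps e)\cdot e\,dt
\]
is nondegenerate at $\eps=0$. Hence $\mu$ and the maximizer depend smoothly on $y$, on small $\eps$ of either sign, and on any parameters in $V$. So $V$ has a unique maximum point $y^+$ and minimum point $y^-$ in $\overline B_\eps(y)$, and $V(y^\pm)=V(y)\pm\eps\mu(y,\pm\eps)$. They satisfy
\begin{gather}
y^\pm=y\pm\eps\nu_V(y^\pm)=y\pm\eps\nu_V(y)+\eps^2b_V(y)+O(\eps^3),\label{ypm}\\
|V(y')-V(y^\pm)|\ge c\,|y'-y^\pm|^2/\eps\qquad\text{for }y'\in\overline B_\eps(y).\label{growth}
\end{gather}
The second line follows from Taylor's formula at $y^\pm$, since $2(y^\pm-y)\cdot(y^\pm-y')\ge|y'-y^\pm|^2$. Define the slope $S[V]$ and the residual $\cE[V]$ by
\[
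V(y^\pm)=V(y)\pm\eps S[V](y)+\tfrac12\eps^2\cE[V](y).
\]
Both are even in $\eps$, and therefore in every $C^k$ norm
\[
S[V]=|DV|+O(\eps^2),\qquad \cE[V]=\nu_V\cdot D|DV|+O(\eps^2).
\]

\begin{definition}[Admissible approximation]
A family $U=U^\eps$ of smooth functions near $\bar x$ is admissible if
\begin{equation}\label{adm}
\|U-u\|_{C^k}\le C_k\eps,\qquad \|\cE[U]\|_{C^k}\le C_k\eps^2\qquad\text{for all }k.
\end{equation}
\end{definition}

For example, $U=u$ is admissible. From now on $U$ is admissible, $y^\pm$ refer to $U$, and
\[
w=u^\eps-U,\qquad S=S[U],\qquad \cE_*=\sup|\cE[U]|+\eps^8 .
\]
Constants may depend on $u$, $\bar x$ and the constants in \eqref{rate} and \eqref{adm}, but not on $\eps$.

The derivative of $\cE$ at $V$ in the direction $\phi$ is $\eps^{-2}(\phi(y^+)+\phi(y^-)-2\phi(y))$, where $y^\pm$ are the extremal points of $V$. Expanding this with \eqref{ypm} and integrating from $U$ to $U+\phi$, we get
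\begin{equation}\label{lin}
\|\cE[U+\phi]-\cE[U]-\cL\phi\|_{C^k}\le C_k\big(\eps+\|\phi\|_{C^{k+5}}\big)\|\phi\|_{C^{k+5}}
\end{equation}
whenever $\|\phi\|_{C^{k+5}}$ is small.

Next we label the gradient lines of $U$. On the hyperplane through $\bar x$ normal to $\nu(\bar x)$, let $\xi=|DU|$ and let $z\in\R^{n-2}$ be the projection onto $\{\nu(\bar x),b(\bar x)\}^\perp$. Extend $\pi=(\xi,z)$ to be constant along the gradient lines of $U$. Since $b(\bar x)\ne0$, the map $(U,\pi)$ is a smooth chart with bounds independent of $\eps$. By \eqref{adm}, $\nu_U\cdot D|DU|=O(\eps^2)$ in every $C^k$ norm, and so
\begin{equation}\label{Sxi}
\|S-\xi\|_{C^1}\le C\eps^2 .
\end{equation}
Differentiating $D\pi\,\nu_U=0$ along $\nu_U$ gives $D^2\pi(\nu_U,\nu_U)=-D\pi\,b_U$. Hence \eqref{ypm} yields
\begin{equation}\label{drift}
\pi(y^\pm)=\pi(y)+\eps^2g(y)+O(\eps^3),\qquad g=\tfrac12D\pi\,b_U .
\end{equation}
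The first component $g_1=\frac12\rho|b|^2+O(\eps)$ is bounded below by a positive constant. The matrix $A=D\pi\,D\pi^T/|DU|$ is uniformly positive definite.

\begin{lemma}\label{lem:tilt}
For small $p\in\R^{n-1}$, let $y_p^\pm$ be the extremal points of $V_p=U+p\cdot\pi$ in $\overline B_\eps(y)$. There is a number $h=\frac12A(y)p\cdot p+O(|p|^4)$, the same for both signs, such that
\begin{align*}
V_p(y_p^\pm)-V_p(y^\pm)&=\pm\eps h+O(\eps^2|p|^2),\\
\pi(y_p^\pm)-\pi(y^\pm)&=\pm\eps A(y)p+O(\eps|p|^3+\eps^2|p|).
\end{align*}
\end{lemma}

\begin{proof}
The first difference equals $\pm\eps H(y,p,\pm\eps)$ with $H$ smooth. Differentiation in $p$ shows that the second equals $\pm\eps D_pH(y,p,\pm\eps)$. Both $H$ and $D_pH$ vanish at $p=0$. Since $D\pi\,DU=0$,
\[
H(y,p,0)=\big(|DU|^2+|D\pi^Tp|^2\big)^{1/2}-|DU| .
\]
Take this as $h$ and expand.
\end{proof}

We also need the discrete comparison with cones, compare \cite{PSSW,AS}.

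\begin{lemma}\label{lem:convex}
If $k\ge1$ is an integer and $y\in B_{k\eps}(y_0)$, then
\[
2u^\eps(y)\le u^\eps(y_0)+\sup_{B_{2k\eps}(y_0)}u^\eps .
\]
\end{lemma}

\begin{proof}
Let $s_j=\sup_{B_{j\eps}(y_0)}u^\eps$ and $s_0=u^\eps(y_0)$. An $\eps$-ball centered in $B_{j\eps}(y_0)$ lies in $B_{(j+1)\eps}(y_0)$ and meets $B_{(j-1)\eps}(y_0)\cup\{y_0\}$. By \eqref{dpp} the sequence $s_j$ is convex, so $2s_k\le s_0+s_{2k}$.
\end{proof}

Given numbers $M^-\le M^+$, which will be local bounds for $w$, we write
\[
W^+=M^+-w,\qquad W^-=w-M^- .
\]
Their sum is $M^+-M^-$, so our aim is always to find one point where both are small. The following notion compares the positions of two points modulo whole steps of the game.

\begin{definition}
A pair $(x,x')$ is $(a,\delta)$-close if $|\pi(x)-\pi(x')|\le a^2$ and there is $j\in\Z$ with
\[
|j|\eps\le a,\qquad |U(x')-U(x)-j\eps S(x)-\delta|\le a^3 .
\]
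\end{definition}

\section{Asymptotic $C^{1,\gamma}$-regularity}

Let $\sigma_1,\sigma_2,\dots$ be independent fair signs and $\tau_k=\eps(\sigma_1+\dots+\sigma_k)$. The first lemma says that almost maxima of $w$ propagate along the paths that the token would follow if both players optimized $U$. It also allows a sideways shift $\zeta_0$ at a quadratic price.

\begin{lemma}\label{lem:shadow}
There are constants $C_0,C_1$ with the following property. Let $L\ge1$ and $\lambda,r,t_*,t_0>0$ satisfy
\begin{equation}\label{param}
C_0\eps\le t_*\le t_0\le2r,\qquad C_0Lr^2\le t_*,\qquad L\lambda\le t_*^2,\qquad r^2\cE_*\le\lambda,
\end{equation}
and put $\beta=r^3+\sqrt{L\lambda r}$. Let $T$ be a stopping time with $\eps^2T\le r^2$ such that $|\tau_k|\le r$ and $t_0+\tau_k\ge t_*$ for $k\le T$. Let $x$ and $\zeta_0\in\R^{n-1}$ satisfy
\[
W^+(x)+P_0\le\lambda,\qquad P_0=\frac1{2t_0}A(x)^{-1}\zeta_0\cdot\zeta_0 .
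\]
Assume that $W^+(y)\ge0$ whenever
\begin{equation}\label{region}
|U(y)-U(x)|\le C_1r,\qquad \dist\big(\pi(y)-\pi(x),[0,r^2]g(x)\big)\le C_1(\beta+\eps).
\end{equation}
Then there are an event $G$ and a point $Y$, determined by $\sigma_1,\dots,\sigma_T$, with
\begin{equation}\label{prob}
\PP(G)\ge1-\frac CL,\qquad \EE[W^+(Y)1_G]\le W^+(x)+P_0+Cr^2\Big(\cE_*+\frac{L\lambda}{t_*}\Big).
\end{equation}
On $G$ we have $0\le W^+(Y)\le L\lambda$ and
\begin{align}
\pi(Y)&=\pi(x)-\zeta_0+\eps^2Tg(x)+O\big(r^3+\sqrt{L\lambda(t_0+\tau_T)}\big),\label{piY}\\
U(Y)&=U(x)+S(x)\tau_T+\eps^3g_1(x)\sum_{j<T}j\sigma_{j+1}+O(Lr\beta+L\lambda).\label{UY}
\end{align}
The same holds for $W^-$, with $t_0-\tau_k$ in place of $t_0+\tau_k$.
\end{lemma}

\begin{proof}
The last sentence follows by changing the signs of $u^\eps$, $U$ and the $\sigma_k$. For $W^+$ we define points $Y_k$, vectors $\zeta_k$ and symmetric matrices $R_k$, starting from $x$, $\zeta_0$ and $t_0A(x)$. Write
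\[
p_k=R_k^{-1}\zeta_k,\qquad P_k=\tfrac12p_k\cdot\zeta_k .
\]
Abbreviate $y=Y_k$, $p=p_k$ and $\sigma=\sigma_{k+1}$. If $\sigma=1$, choose $Y_{k+1}\in B_\eps(y)$ that maximizes $u^\eps$ up to $\eps^{10}$. If $\sigma=-1$, choose $Y_{k+1}\in B_\eps(y)$ within distance $\eps^{10}$ of $y_p^-$. Set
\[
q=\pi(Y_{k+1})-\pi(y^\sigma),\qquad \zeta_{k+1}=\zeta_k+q,\qquad R_{k+1}=R_k+\sigma\eps A(y).
\]
By \eqref{dpp}, the conditional mean of $u^\eps(Y_{k+1})-u^\eps(Y_k)$ is at least $-\eps^{10}$.

\emph{One step.} Suppose that $R_k\ge ct_*I$ and $P_k\le L\lambda$. Then $R_{k+1}\ge\frac c2t_*I$ if $C_0$ is large, and $|p|^2\le CL\lambda/t_*\le Ct_*$. Write $q=\sigma\eps A(y)p+v$. Then $\zeta_{k+1}=R_{k+1}p+v$, and hence
\[
P_{k+1}=P_k+p\cdot q-\tfrac12\sigma\eps A(y)p\cdot p+\tfrac12R_{k+1}^{-1}v\cdot v .
\]
Let $\ell=V_p(y_p^\sigma)-V_p(Y_{k+1})$. We have $\ell\ge0$ if $\sigma=1$, and $|\ell|\le C\eps^{10}$ otherwise. Lemma~\ref{lem:tilt} and \eqref{growth} give
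\begin{gather*}
U(Y_{k+1})+p\cdot q=U(y)+\sigma\eps(S(y)+h)-\ell+O\big(\eps^2(\cE_*+|p|^2)\big),\\
|v|^2\le C\big(\eps|\ell|+\eps^2|p|^6+\eps^4|p|^2\big).
\end{gather*}
For large $C_0$ the second line implies $\frac12R_{k+1}^{-1}v\cdot v\le\frac12|\ell|+C\eps^2|p|^2$. Put
\[
\ell_{k+1}=\big(\ell-\tfrac12R_{k+1}^{-1}v\cdot v\big)_+,\qquad S_k=S(y)+h-\tfrac12A(y)p\cdot p .
\]
Adding the two identities, we obtain
\begin{equation}\label{onestep}
U(Y_{k+1})+P_{k+1}+\ell_{k+1}=U(Y_k)+P_k+\sigma_{k+1}\eps S_k+O\big(\eps^2(\cE_*+L\lambda/t_*)\big).
\end{equation}
Here $S_k=S(Y_k)+O(L\lambda)$ does not depend on $\sigma_{k+1}$.

\emph{Stopping.} Define
\[
Z_k=W^+(Y_k)+P_k+\sum_{j=1}^k\ell_j,\qquad
J_k=\eps\sum_{j<k}\sigma_{j+1}\big(S_j-S(x)-j\eps^2g_1(x)\big).
\]
Stop at the first time $T'$ at which $k=T$ or one of the inequalities
\begin{equation}\label{stop}
Z_k\le L\lambda,\qquad |R_k-(t_0+\tau_k)A(x)|\le Lr^2,\qquad |J_k|\le Lr\beta
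\end{equation}
fails. Let $G$ be the event that none fails, and let $Y=Y_{T'}$.

We show by induction that, as long as \eqref{stop} holds, $|Y_k-x|\le Cr$ and \eqref{piY}, \eqref{UY} hold with $k$ in place of $T$. By these statements at time $k-1$, the point $Y_k$ satisfies \eqref{region} if $C_1$ is large. Thus $W^+(Y_k)\ge0$, and this is true also for $k=T'$. If \eqref{stop} holds at time $k$, then $P_k+\sum_{j\le k}\ell_j\le L\lambda$ and $R_k$ is comparable to $(t_0+\tau_k)I$. So $|\zeta_k|^2\le CL\lambda(t_0+\tau_k)$, and the one-step computation applies at time $k$. By \eqref{drift},
\[
\pi(Y_k)=\pi(x)+\zeta_k-\zeta_0+\eps^2\sum_{j<k}g(Y_j)+O(k\eps^3),
\]
which gives \eqref{piY}. Summing \eqref{onestep} gives \eqref{UY}. Summation by parts shows that $\eps^3|\sum_{j<k}j\sigma_{j+1}|\le2r^3$. By \eqref{param} it follows that
\[
(U,\pi)(Y_k)-(U,\pi)(x)=(S(x)\tau_k,0)+O(r^{3/2}).
\]
Since $r\le2/C_0$ is small, this closes the induction.

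By \eqref{onestep} and the DPP, the conditional mean of $Z_{k+1}-Z_k$ is at most $C\eps^2(\cE_*+L\lambda/t_*)$ for $k<T'$. Hence
\[
\EE Z_{T'}\le Z_0+Cr^2(\cE_*+L\lambda/t_*)\le C\lambda .
\]
As $Z_{T'}\ge W^+(Y)\ge0$, this gives the second bound in \eqref{prob}. It also shows that the first inequality in \eqref{stop} fails with probability at most $C/L$. The other two quantities in \eqref{stop} are martingales. Their increments are bounded by $C\eps r$ and, thanks to \eqref{Sxi} and \eqref{piY}, by $C\eps\beta$. By Chebyshev's inequality they exceed their bounds with probability at most $C/L^2$.
\end{proof}

Running this strategy from an almost maximum and from an almost minimum, we can bring the two closer at almost no cost.

\begin{lemma}\label{lem:couple}
There are constants $K_0,C_2$ with the following property. Let
\[
K\ge K_0,\qquad \eps+\lambda^{1/3}\le K^{-20}a,\qquad a\le K^{-20},\qquad K^4a^2\cE_*\le\lambda .
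\]
Let $(x,x')$ be $(a,0)$-close, with $W^+(x)+W^-(x')\le\lambda$ and
\begin{equation}\label{fiber}
\dist\big(\pi(x)-\pi(x'),\R g(x)\big)\le K^{-3}a^2 .
\end{equation}
Assume that $W^\pm\ge0$ on the set
\[
\big\{|U-U(x)|\le C_2K^2a,\quad |\pi-\pi(x)|\le C_2(K^4a^2+\eps^{2/3})\big\}.
\]
Then for each $|\delta|\le a^3$ there is an $(a/K,\delta)$-close pair $(y,y')$ with
\[
W^+(y)+W^-(y')\le(1+C/K)\lambda+CK^4a^2\cE_*,
\]
and with $|U(y)-U(x)|\le CK^2a$ and $|\pi(y)-\pi(x)|\le CK^4a^2$.
\end{lemma}

Note that \eqref{fiber} is automatic when $n=2$.

\begin{proof}
Write $g_1=g_1(x)$ and $N=\lceil(Ka/\eps)^2\rceil$. Choose an integer $N'=N+O(a^2/\eps^2)$ such that
\[
\xi(x)+\eps^2Ng_1=\xi(x')+\eps^2N'g_1+O(\eps^2).
\]
Apply Lemma~\ref{lem:shadow} to $W^+$ at $x$ and to $W^-$ at $x'$, with
\[
r=t_*=K^2a,\qquad t_0=2r,\qquad L=K,\qquad \zeta_0=0.
\]
Stop after $N$ and $N'$ steps respectively, or earlier if $|\tau_k|>r-\eps$. Early stopping has probability at most $CK^{-2}$, and we remove it from the good events $G,G'$. We have $\beta\le2K^{-14}a^2$, and the error in \eqref{UY} is $O(K^{-11}a^3)$.

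Consider any outcomes in $G$ and $G'$. By \eqref{piY} and \eqref{fiber}, $|\pi(Y)-\pi(Y')|\le CK^{-3}a^2$. Put
\[
\bar S=S(x)+\eps^2Ng_1,\qquad I=\eps^3\sum_{j<N}(N-j)\sigma_{j+1},
\]
and define $I'$ in the same way from $N'$ and the second sequence of signs. By \eqref{Sxi}, both $S(Y)$ and $S(x')+\eps^2N'g_1(x')$ equal $\bar S+O(K^{-14}a^2)$. Moreover $U(x')-U(x)=j\eps\bar S+\delta_0$ with $j\in\Z$, $|j|\eps\le a$ and $|\delta_0|\le CK^2a^3$. Thus \eqref{UY} gives
\[
U(Y')-U(Y)=S(Y)(j\eps+\tau'_{N'}-\tau_N)-g_1(I'-I)+\delta_0+O(K^{-11}a^3).
\]
It follows that $(Y,Y')$ is $(a/K,\delta)$-close whenever the vectors
\[
\Xi=\Big(\frac{\tau_N}{Ka},\frac{I}{(Ka)^3}\Big),\qquad
\Xi'=\Big(\frac{\tau'_{N'}+j\eps}{Ka},\frac{I'+(\delta-\delta_0)/g_1}{(Ka)^3}\Big)
\]
lie in the same square of a grid of mesh $K^{-7}$.

Both vectors have mean $O(1/K)$ and covariance $\left(\begin{smallmatrix}1&1/2\\1/2&1/3\end{smallmatrix}\right)+O(K^{-2})$. The corresponding Gaussian laws are therefore within $C/K$ in total variation. We use the Berry--Esseen theorem \cite{Be}: for a sum of independent centered planar vectors with total covariance the identity, the probability of any convex set differs from its Gaussian probability by at most $C$ times the sum of the third absolute moments. Here this error is $CN^{-1/2}\le CK^{-21}$ per square. Summing over the $O(K^{16})$ squares $\Gamma$ that meet $[-K,K]^2$, we get
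\[
\sum_\Gamma m_\Gamma\ge1-\frac CK,\qquad
m_\Gamma=\min\big\{\PP(G\cap\{\Xi\in\Gamma\}),\,\PP(G'\cap\{\Xi'\in\Gamma\})\big\}.
\]
When $m_\Gamma>0$, let $y_\Gamma$ and $y'_\Gamma$ be the values of $Y$ and $Y'$ on these two events with least $W^+$ and least $W^-$. By \eqref{prob},
\[
\sum_\Gamma m_\Gamma\big(W^+(y_\Gamma)+W^-(y'_\Gamma)\big)\le\lambda+Cr^2\cE_*+CKr\lambda .
\]
Since $Kr\le1/K$, one of these pairs has the required properties.
\end{proof}

A close pair with a positive offset can be compared directly.

\begin{lemma}\label{lem:cone}
Under the assumptions of Lemma~\ref{lem:couple}, with $K_0$ and $C_2$ large enough, $M^+-M^-\le4a^3$.
\end{lemma}

\begin{proof}
Take the pair $(y,y')$ given by Lemma~\ref{lem:couple} for $\delta=a^3$, and put $d=a/K\ge\eps$. Then $W^+(y)+W^-(y')\le d^3$. Choose Euclidean coordinates $X=(X_1,X^\perp)$ with $y=0$ and $\nu_U(y)=e_1$. Write $S=S(y)$ and $v=u^\eps-U(0)-M^+$. Since $U_{11}(0)=O(\eps^2)$, for $|X|\le10d$ we have
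\[
U(X)-U(0)=SX_1+O(d^3+d|X^\perp|),\qquad \pi(X)-\pi(0)=D\pi(0)X^\perp+O(d^2).
\]
In particular $|y'^\perp|\le Cd^2$ and $y_1'=j\eps+\delta/S+O(d^3)$, with $|j|\eps\le d$.

We have $W^+\ge-C\eps$ everywhere. Since $\sqrt{d\eps}\le d^2+\eps^{2/3}$, we also have $W^+\ge0$ where $|X^\perp|$ is at most a large multiple of $\sqrt{d\eps}$. Therefore
\begin{equation}\label{vbound}
v(X)\le S\Big(X_1+\frac{|X^\perp|^2}{100d}\Big)+Cd^3\qquad\text{for }|X|\le10d .
\end{equation}
On a ball $B_t(\bar X)\subset B_{10d}$ with $t\le8d$ and $|\bar X^\perp|\le Cd^2$, this implies
\begin{equation}\label{vball}
v(X)\le S(\bar X_1+t)-c|X^\perp|^2/d+Cd^3 .
\end{equation}

Choose an integer $k$ with $2d\le k\eps\le3d$, and let $\bar X=(d^3-k\eps)e_1$. Then $0\in B_{k\eps}(\bar X)$, and Lemma~\ref{lem:convex} gives
\[
\sup_{B_{2k\eps}(\bar X)}v\ge2v(0)-v(\bar X)\ge Sk\eps-Cd^3 .
\]
Take $X$ in this ball with $v(X)\ge Sk\eps-Cd^3$. By \eqref{vball} and \eqref{vbound}, $|X^\perp|\le Cd^2$ and $X_1=k\eps+O(d^3)$. Let $l=k-j$. Since $\delta=K^3d^3$,
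\[
|X-y'|=l\eps-\delta/S+O(d^3)<l\eps .
\]
We can thus apply Lemma~\ref{lem:convex} and \eqref{vball} with center $y'$:
\[
v(y')\ge2v(X)-S(y_1'+2l\eps)-Cd^3\ge Sj\eps-\delta-Cd^3 .
\]
Hence $W^+(y')=U(y')-U(0)-v(y')\le2\delta+Cd^3$, and $W^+(y')+W^-(y')\le4a^3$.
\end{proof}

For $n\ge3$ we still have to produce a pair satisfying \eqref{fiber}. For the rest of this section let $U=u$. Call $y,y'$ \emph{neighbors} if
\[
|u(y)-u(y')|\le\eps^{0.35},\qquad|\pi(y)-\pi(y')|\le\eps^{0.69}.
\]
Given $x_0$, let $Q(r,\lambda)$ be the set where
\[
|u-u(x_0)|\le r,\qquad |\xi-\xi(x_0)|\le r^2,\qquad \dist\big(\pi-\pi(x_0),\R g(x_0)\big)\le\sqrt{\lambda r}.
\]

\begin{lemma}\label{lem:excess}
There are $\theta,\eta\in(0,1)$ with the following property. Let $\eps^{0.3}\le r\le\eps^{1/4}$ and $\eps^{1.01}\le\lambda\le C\eps$. Suppose that $|w(y)-w(y')|\le\omega$ for all neighbors in $Q(r,\lambda)$, and that $\osc_{Q(r,\lambda)}w\le\omega+\lambda$. Then
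\[
\osc_{Q(\theta r,\lambda)}w\le\omega+(1-\eta)\lambda .
\]
\end{lemma}

\begin{proof}
Choose bounds $M^\pm$ for $w$ on $Q(r,\lambda)$ with $M^+-M^-=\omega+\lambda$. If the claim fails, there are $x,x'\in Q(\theta r,\lambda)$ with $W^+(x)+W^-(x')\le\eta\lambda$. Let $s=\theta_1r$ and $\theta=\eta\theta_1$. We apply Lemma~\ref{lem:shadow} twice to each point, with $s$ in the role of $r$ and a constant multiple of $\eta\lambda$ in the role of $\lambda$. First $L$ is fixed large, and then $\theta_1$ and $\eta$ are fixed small. Since $r^3+\eps=o(\sqrt{\lambda r})$, all the sets \eqref{region} lie in $Q(r,\lambda)$.

In the first application take $t_*=s$, $t_0=2s$ and $\zeta_0=0$. Use $N$ steps from $x$ and $N'$ steps from $x'$, where $\eps^2N,\eps^2N'\in[s^2/4,s^2]$ and
\[
\xi(x)+\eps^2Ng_1(x_0)=\xi(x')+\eps^2N'g_1(x_0)+O(\eps^2).
\]
With probability at least $c$, the walk stays in $[-s+\eps,s-\eps]$ and ends in $[s/4,s/2]$. For large $L$ this event meets $G$, and we select such an outcome for $x$. For $x'$ we select one ending in $[-s/2,-s/4]$. The resulting points satisfy $W^+(x_1)+W^-(x_1')\le C\eta\lambda$ and
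\[
|\pi(x_1)-\pi(x_1')|\le C\sqrt{\eta\lambda s},\qquad
t_1:=\frac{u(x_1)-u(x_1')}{2S(x_1)}\in\Big[\frac s5,\frac{3s}5\Big].
\]

In the second application take $t_0=t_1$ and $t_*=\eps^{0.4}$. At $x_1$ use $\zeta_0=\pi(x_1)-\pi(x_1')$, for which $P_0\le C\eta\lambda$. At $x_1'$ use $\zeta_0=0$ and the opposite signs $-\sigma_k$. Stop both when $t_1+\tau_k\le2t_*$, or $\tau_k>s-\eps$, or $k=\lfloor s^2/\eps^2\rfloor$. The first alternative has probability at least $c$, so it occurs for an outcome in both good events. By \eqref{piY} and \eqref{UY}, the endpoints then satisfy
\[
|u(Y)-u(Y')|\le C(t_*+s^2)\le C\eps^{0.4},\qquad
|\pi(Y)-\pi(Y')|\le C(s^3+\sqrt{\lambda t_*})\le C\eps^{0.7}.
\]
So they are neighbors. But $w(Y)-w(Y')\ge\omega+\lambda-C\eta\lambda>\omega$ for small $\eta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:c1g}
Let $n\ge2$ and let $B\subset\cC$ be a closed ball. There exist $\gamma,C,\eps_0>0$ such that for $\eps<\eps_0$ and $x,y\in B$,
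\begin{equation}\label{main1}
|(u^\eps-u)(x)-(u^\eps-u)(y)|\le C\eps^\gamma\big(|x-y|+\eps\big).
\end{equation}
In particular, \eqref{c1g} holds in $B$.
\end{theorem}

\begin{proof}
Fix $\bar x\in B$ and a small $r_0>0$. Let $\omega(t)$ be the supremum of $|w(y)-w(y')|$ over neighbors in $B_t(\bar x)$. It is nondecreasing and at most $C\eps$. Hence for some $t\in[r_0,2r_0]$,
\[
\omega:=\omega(t+C\eps^{1/4})\le\omega(t)+C\eps^{5/4}.
\]
Choose neighbors $x,x'\in B_t(\bar x)$ with $w(x)-w(x')\ge\omega-C\eps^{5/4}$.

Iterate Lemma~\ref{lem:excess} at $x_0=x$, with radii $\theta^i\eps^{1/4}$ and $\lambda=(1-\eta)^iC\eps$, until the radius falls below $\eps^{0.3}$. The final $\lambda$ is comparable to $\eps^{1+\gamma_1}$ for some $\gamma_1>0$. By decreasing $\eta$ we arrange $\gamma_1<0.01$. The final box contains the set
\[
\{|u-u(x)|\le\eps^{0.31},\ |\pi-\pi(x)|\le\eps^{0.66}\}.
\]
Let $M^\pm$ be the supremum and infimum of $w$ on this set. Then $M^+-M^-\le\omega+C\eps^{1+\gamma_1}$, and so
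\[
W^+(x)+W^-(x')\le C\eps^{1+\gamma_1}.
\]

The pair $(x,x')$ is $(a,0)$-close for $a=C\eps^{1/3}$, because $a^3\ge\eps S(x)$. All assumptions of Lemma~\ref{lem:couple} hold with $K=\eps^{-\gamma_1/200}$. We obtain an $(a/K,0)$-close pair for which the last displayed bound still holds. Apply Lemma~\ref{lem:cone} to this pair, with $K_0$ and $K_0^2a/K$ in the roles of $K$ and $a$. It gives $M^+-M^-\le C\eps K^{-3}$. Therefore $\omega(r_0)\le C\eps^{1+\gamma}$ with $\gamma=3\gamma_1/200$.

Points at distance at most $\eps^{0.7}$ are neighbors, so a finite covering of $B$ proves \eqref{main1} for them. For more distant points \eqref{main1} follows from \eqref{rate}. Finally, \eqref{c1g} follows because $u$ is smooth and $\eps^\gamma|x-y|\le|x-y|^{1+\gamma}+\eps^{1+\gamma}$.
\end{proof}

\section{Higher regularity in the plane}\label{sec:plane}

Now $n=2$, so $\pi=\xi$, and $U$ is again any admissible approximation. Since \eqref{fiber} is automatic, Lemma~\ref{lem:couple} can be iterated down to the scale $\eps$. For $x_0$ near $\bar x$ and $\eps^{1/4}\le r\le r_0$, with $r_0$ small, put
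\[
Q_r=\{|U-U(x_0)|\le r,\ |\xi-\xi(x_0)|\le r^2\},\qquad M^+=\sup_{Q_r}w,\qquad M^-=\inf_{Q_r}w .
\]

\begin{lemma}\label{lem:harnack}
There is $\theta\in(0,1)$ such that, with
\[
\lambda=\osc_{Q_r}w-\osc_{Q_{\theta r}}w+r^2\cE_*,\qquad r_*=\eps+\lambda^{1/3},
\]
some $(Cr_*,0)$-close pair $(x,x')$ in $Q_{r/2}$ satisfies $W^+(x)+W^-(x')\le2\lambda$. Moreover,
\begin{equation}\label{harnack}
\osc_{Q_r}w\le C(\lambda+\eps^3).
\end{equation}
\end{lemma}

\begin{proof}
There are $x,x'\in Q_{\theta r}$ with $W^+(x)+W^-(x')\le\lambda$. They are $(a_0,0)$-close for $a_0=C\theta r$, since $a_0^3\ge\eps S$ for small $\eps$. Note that $r_*\le C\eps^{1/3}=o(r)$. Put
\[
a_i=2^{-i}a_0,\qquad K_i=\min\Big\{\frac r{a_i},\frac{a_i}{2r_*}\Big\}^{1/20}.
\]
Fix a large threshold $K_*$, and take $\theta$ so small that $(r/a_0)^{1/20}\ge K_*$. Apply Lemma~\ref{lem:couple} repeatedly, with $a_i$, $K_i$ and $\delta=0$, as long as $K_i\ge K_*$. Over these indices,
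\[
\sum\frac1{K_i}\le\frac C{K_*},\qquad \sum K_i^2a_i\le r\sum\Big(\frac{a_i}r\Big)^{0.9}\le C\theta^{0.9}r .
\]
For large $K_*$ and small $\theta$, the pairs therefore remain in $Q_{r/2}$, the sets on which $W^\pm\ge0$ is required remain in $Q_r$, and the bound for $W^++W^-$ never exceeds $2\lambda$. At the last index $a_i\le Cr_*$, and Lemma~\ref{lem:cone} gives \eqref{harnack}.
\end{proof}

The term $\eps^3$ in \eqref{harnack} appears because the points reached in \eqref{UY} after a bounded number of steps lie near a lattice. To go below it, we shift the lattice of almost maxima slightly and let it slide past the lattice of almost minima.

\begin{lemma}\label{lem:micro}
For each small $\delta>0$ there is $\eta>0$ such that, for small $\eps$, the bound $\lambda\le\eta\eps^3$ in Lemma~\ref{lem:harnack} implies $\osc_{Q_r}w\le C\delta\eps^3$.
\end{lemma}

\begin{proof}
We choose, in this order, large integers $n_1$ and $n_2$, then $\eta$, and then $\eps$. We write $o(1)$ for quantities that the last two choices make arbitrarily small. All points below lie well inside $Q_r$.

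Let $(x,x')$ be the $(C\eps,0)$-close pair from Lemma~\ref{lem:harnack}, and write $g=g_1(x')$. Say that $y$ has coordinates $(t,m,\varphi)\in\Z\times\R^2$ if
\[
\xi(y)=\xi(x')+g\eps^2m,\qquad U(y)=U(x')+t\eps S(x')+g\eps^3\varphi .
\]
Then $x'$ has coordinates $(0,0,0)$, and $x$ has bounded coordinates. Apply Lemma~\ref{lem:shadow} with a fixed number $N$ of steps and $L>C2^N$. Then $G$ contains every outcome. So from $x$ or $x'$ we may follow any prescribed sequence of $N$ moves
\begin{equation}\label{move}
(t,m,\varphi)\mapsto(t+\sigma,\ m+1,\ \varphi+\sigma m),
\end{equation}
with errors $o(1)$ in $m$ and $\varphi$. At the endpoint $W^+$, respectively $W^-$, is $o(1)\eps^3$.

From $x'$ we reach in this way every integer triple $(t,N,\varphi)$ with
\begin{equation}\label{lattice}
t\equiv N,\quad \varphi\equiv\tfrac12N(N-1)\pmod2,\qquad
\big|\varphi-\tfrac12(N-1)t\big|\le\tfrac14(N^2-t^2).
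\end{equation}
This is because the sums of the $k$-element subsets of $\{0,\dots,N-1\}$ form $k(N-k)+1$ consecutive integers.

From $x$, first make $2n_2$ alternating moves. This keeps $t$, adds $2n_2$ to $m$, and changes $\varphi$ by $O(n_2)$. Next apply Lemma~\ref{lem:shadow} with $n_1\eps$ in the roles of $r$ and $t_0$, with $t_*=\lceil C_0\rceil\eps$, and with a large constant $L$. Choose $|\zeta_0|\le2g\eps^2$ so that
\[
m-t-\zeta_0/(g\eps^2)\in\delta+2\Z .
\]
Then $P_0\le C\eps^3/n_1$. With probability at least $c$, the walk $t_0+\tau_k$ reaches $t_*$ before $2t_0$ and within $n_1^2$ steps. Take such an outcome in $G$. Since \eqref{move} preserves $m-t$ modulo $2$, we obtain a point $y_0$ with
\[
W^+(y_0)\le C\eps^3/n_1,\qquad m-t\in\delta'+2\Z,\qquad \delta'=\delta+O(n_1^{-1/2})+o(1)\in[\delta/2,2\delta].
\]

Now choose $y_{i+1}\in B_\eps(y_i)$ within $\eps^{10}$ of $y_i^-$, for $i\le6/\delta$. These are moves \eqref{move} with $\sigma=-1$. For any $y\in B_\eps(y_i)$, the DPP gives $2u^\eps(y_i)\le U(y_i^+)+M^++u^\eps(y)$, and hence
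\begin{equation}\label{double}
W^+(y)\le2W^+(y_i)+U(y)-U(y_i^-)+C\eps^4 .
\end{equation}
So $W^+(y_i)\le\delta\eps^3$ for all these $i$, if $n_1$ is large.

Write the second coordinate of $y_i$ as $N+\delta'+o(1)$ with $N\equiv t\pmod 2$. At each move, $\varphi-\frac12N(N-1)$ changes by $-\delta'+o(1)$ modulo $2$. For some $i$ its value at $y_{i+1}$ therefore lies in $[-3\delta',-\delta']$ modulo $2$. At that point $N\ge n_2$, $|t|\le C(n_1,\delta)$ and $|\varphi|\le C(n_1,\delta)n_2$. For large $n_2$, \eqref{lattice} then supplies a point $y$ with $W^-(y)=o(1)\eps^3$ and
\[
|y-y_i^-|\le C\delta\eps^2,\qquad c\delta\eps^3\le U(y)-U(y_i^-)\le C\delta\eps^3 .
\]
Since $DU(y_i^-)$ points towards $y_i$, we get $|y-y_i|^2\le\eps^2-c\delta\eps^4+C\delta^2\eps^4<\eps^2$. By \eqref{double}, $W^+(y)\le C\delta\eps^3$. Thus $M^+-M^-=W^+(y)+W^-(y)\le C\delta\eps^3$.
\end{proof}

Next we use \eqref{harnack} to improve the approximation $U$.

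\begin{lemma}\label{lem:improve}
There is $\gamma>0$ with the following property. Suppose that $|w|\le\lambda$ and $\|\cE[U]\|_{C^k}\le C_k\lambda$ for all $k$ near $\bar x$, where $\eps^3\le\lambda\le C\eps$. Then on a smaller neighborhood there is $\phi$ with
\[
\|\phi\|_{C^k}\le C_k\lambda,\qquad \|\cE[U+\phi]\|_{C^k}\le C_k\eps\lambda,\qquad |w-\phi|\le C(\eps^\gamma\lambda+\eps^3).
\]
\end{lemma}

\begin{proof}
By \eqref{harnack}, $\osc_{Q_{\theta r}}w\le(1-c)\osc_{Q_r}w+C(r^2\lambda+\eps^3)$. Iterating, we find $\alpha>0$ such that near $\bar x$
\[
|w(x)-w(y)|\le C\lambda\big(|x-y|^\alpha+\eps^\alpha\big)+C\eps^3 .
\]
Hence $f(x)=\inf_y\{w(y)+C\lambda|x-y|^\alpha\}$ satisfies $\|f\|_{C^\alpha}\le C\lambda$ and $|f-w|\le C(\lambda\eps^\alpha+\eps^3)$.

In the coordinates $(s,\rho)=(u,|Du|)$ we have
\[
\cL=\rho^2\partial_s^2+\rho|b|^2\partial_\rho .
\]
This operator is uniformly parabolic with time variable $-\rho$. Fix a small $r_1$, and let $\mathcal Q_h$ be the square $|s-u(\bar x)|,|\rho-\rho(\bar x)|<r_1-h$. The parabolic boundary of $\mathcal Q_0$ consists of all sides except the one where $\rho$ is smallest. Solve $\cL\phi=-\cE[U]$ in $\mathcal Q_0$, with $\phi=f$ on the parabolic boundary. The global H\"older and interior Schauder estimates \cite{Li} give, for some $\alpha'\in(0,\alpha]$,
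\[
\|\phi\|_{C^{\alpha'}(\mathcal Q_0)}\le C\lambda,\qquad \|\phi\|_{C^k(\mathcal Q_h)}\le C_k\lambda h^{-2k}.
\]
With \eqref{lin}, this proves the first two claims on $\mathcal Q_{r_1/2}$.

Let $\chi\ge0$ be smooth and nonincreasing, equal to $1$ below $\rho(\bar x)-3r_1/4$ and to $0$ above $\rho(\bar x)-r_1/2$. Put $h=\eps^{1/50}$ and
\[
V=U+\phi+C\lambda\chi(\rho)+\lambda\eps^{1/2}\big(\rho(\bar x)+r_1-\rho\big).
\]
By \eqref{lin}, in $\mathcal Q_h$ we have
\[
\cE[V]\le-c\lambda\eps^{1/2}+C\lambda\eps h^{-20}\le-\tfrac c2\lambda\eps^{1/2}.
\]
If $B_\eps(y)\subset\mathcal Q_h$, the DPP gives $(u^\eps-V)(y)\le\sup_{\mathcal Q_h}(u^\eps-V)+\frac12\eps^2\cE[V](y)$. So this supremum is approached within distance $\eps$ of $\partial\mathcal Q_h$. Near the parabolic boundary, $u^\eps-V\le C(\lambda h^{\alpha'}+\eps^3)$. Near the remaining side $u^\eps-V\le0$, if the constant in front of $\chi$ is large. This bounds $w-\phi$ from above on $\mathcal Q_{r_1/2}$, with $\gamma=\alpha'/50$. The lower bound is symmetric.
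\end{proof}

\begin{theorem}\label{thm:smooth}
Let $n=2$. Every point of $\cC$ has a neighborhood on which there are smooth functions $U^\eps$ with
\[
\|U^\eps-u\|_{C^k}\le C_k\eps\quad\text{for all }k,\qquad \sup|u^\eps-U^\eps|=o(\eps^3).
\]
\end{theorem}

\begin{proof}
Start from $U=u$ and $\lambda=C\eps$, and apply Lemma~\ref{lem:improve} repeatedly. Each new approximation is admissible. From the second application on, the corrections are $o(\eps)$ and the residuals are $o(\eps^2)$. So the constants in \eqref{adm}, and with them $\gamma$, can be kept fixed. After finitely many steps,
\[
|w|\le C\eps^3,\qquad \cE_*\le C\eps^4 .
\]
Given $\delta$, take $\eta$ from Lemma~\ref{lem:micro}. Among $C/\eta$ consecutive radii $r=\theta^ir_0$ there is one with $\osc_{Q_r}w-\osc_{Q_{\theta r}}w\le\eta\eps^3/2$. Hence there is $r_\delta>0$ such that $\osc_{Q_{r_\delta}}w\le C\delta\eps^3$ for all small $\eps$ and all centers near $\bar x$.

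In particular, the oscillation of $w$ on balls of radius $1/|\log\eps|$ is $o(\eps^3)$. Take a standard partition of unity $\{\chi_i\}$ subordinate to such balls, with centers $x_i$. Then $U^\eps=U+\sum_iw(x_i)\chi_i$ has the stated properties.
\end{proof}

\section{Discrete gradient and optimal trajectories}

As in \cite{BPR}, let $\nabla^\eps v(x)$ be the vector with components $(v(x+\eps e_i)-v(x))/\eps$.

\begin{corollary}
Locally uniformly in $\cC$, $\nabla^\eps u^\eps=Du+O(\eps^\gamma)$. Every point that maximizes or minimizes $u^\eps$ in $B_\eps(x)$ up to $\eps^{1+\gamma}$ equals $x\pm\eps\nu(x)+O(\eps^{1+\gamma/2})$. If $n=2$, then $\nabla^\eps u^\eps=Du+O(\eps)$, and $(\nabla^\eps)^ku^\eps\to D^ku$ for $k=2,3$.
\end{corollary}

\begin{proof}
The first two claims follow from \eqref{main1}, \eqref{ypm} and \eqref{growth}. The planar claims follow from Theorem~\ref{thm:smooth}.
\end{proof}

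Since $u^\eps$ may be discontinuous and the balls are open, a best move need not exist. We call a family of strategies \emph{optimal} if each move realizes the supremum, respectively the infimum, in \eqref{dpp} up to $\delta_\eps\eps^3$, where $\delta_\eps\to0$. Such strategies always exist, and they may depend on the whole history of the game.

\begin{theorem}\label{thm:traj}
Let $n=2$, let $F\subset\cC$ be compact, and let $x_0\in F$. Let $x_k^\eps$ be the positions of the token under arbitrary optimal strategies, starting from $x_0$, and let $N^\eps$ be the first exit time from $F$. Extend $\nu$ and $b$ from $F$ to bounded Lipschitz fields on $\R^2$, and let $X$ solve
\[
dX_t=\nu(X_t)\,dB_t+b(X_t)\,dt,\qquad X_0=x_0 .
\]
Then the processes can be coupled so that, for every $t_1>0$,
\[
\sup_{t\le\min\{t_1,\,\eps^2N^\eps\}}\big|x^\eps_{\lfloor t/\eps^2\rfloor}-X_t\big|\to0\qquad\text{in probability.}
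\]
\end{theorem}

\begin{proof}
Cover $F$ by finitely many neighborhoods from Theorem~\ref{thm:smooth}. An optimal move from $x\in F$ optimizes $U^\eps$ up to $o(\eps^3)$. By \eqref{growth} and \eqref{ypm}, the two possible displacements are
\[
\pm\eps\nu_{U^\eps}(x)+\eps^2b(x)+o(\eps^2),
\]
uniformly in $x$ and in the history. Thus a step has conditional mean $\eps^2b(x)+o(\eps^2)$ and conditional covariance $\eps^2\nu(x)\otimes\nu(x)+o(\eps^2)$.

After time $N^\eps$, continue the process with the steps $\pm\eps\nu+\eps^2b$. The steps are then $O(\eps)$ and the two expansions hold at all times. The martingale problem for $X$ is well posed, since the coefficients are Lipschitz. These are the hypotheses of the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK}, which gives convergence in law to $X$. Skorokhod's representation theorem gives the coupling.
\end{proof}

The tolerance $o(\eps^3)$ cannot be relaxed to $\delta\eps^3$ with $\delta>0$ fixed. By Theorem~\ref{thm:smooth}, the maximizer could then shift each move along the circle by $c\sqrt\delta\,\eps^2$, and this changes the drift.

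\section{Discontinuities}\label{sec:dis}

By Theorems~\ref{thm:c1g} and \ref{thm:smooth}, the jumps of $u^\eps$ on compact subsets of $\cC$ are $O(\eps^{1+\gamma})$, and $o(\eps^3)$ in the plane. We close by checking that smoothness of $u$ alone does not suffice for our conclusions. Consider the familiar staircase
\begin{equation}\label{stair}
u^\eps(x)=\frac\eps2\Big(\Big\lfloor\frac{x_1}\eps\Big\rfloor+\Big\lceil\frac{x_1}\eps\Big\rceil\Big).
\end{equation}

\begin{proposition}
The functions \eqref{stair} satisfy \eqref{dpp} and \eqref{rate} with $u=x_1$. They violate \eqref{c1g} for every $\gamma>0$, and different optimal strategies lead to different limiting diffusions.
\end{proposition}

\begin{proof}
Suppose that $x$ lies in one of the open slabs $(k-1)\eps<x_1<k\eps$. The extreme values of $u^\eps$ on $B_\eps(x)$ are then $u^\eps(x)\pm\eps$, taken on the two adjacent slabs. On the separating hyperplanes they are $u^\eps(x)\pm\eps/2$. This proves \eqref{dpp}, and \eqref{rate} is clear. The jumps have size $\eps$, which rules out \eqref{c1g}.

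Start the token in the middle of a slab, fix $|\kappa|\le1$, and let the players use the steps
\[
\pm(\eps-\eps^3)e_1+\kappa\eps^2e_2 .
\]
These have length less than $\eps$. While the token remains in a bounded set, it stays within $O(\eps^2)$ of the middle of a slab. Hence every move is exactly optimal. The limit is $dX_t=e_1\,dB_t+\kappa e_2\,dt$, which agrees with \eqref{sde} only for $\kappa=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and C.~K. Smart. A finite difference approach to the infinity Laplace equation and tug-of-war games. \emph{Trans. Amer. Math. Soc.}, 364:595--636, 2012.

\bibitem{Ar} G.~Aronsson. On the partial differential equation $u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}=0$. \emph{Ark. Mat.}, 7:395--425, 1968.

\bibitem{ABP} \'A.~Arroyo, P.~Blanc, and M.~Parviainen. H\"older regularity for stochastic processes with bounded and measurable increments. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 40:215--258, 2023.

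\bibitem{AB} R.~Atar and A.~Budhiraja. On near optimal trajectories for a game associated with the $\infty$-Laplacian. \emph{Probab. Theory Related Fields}, 151:509--528, 2011.

\bibitem{ALP} A.~Attouchi, H.~Luiro, and M.~Parviainen. Gradient and Lipschitz estimates for tug-of-war type games. arXiv:1904.05147.

\bibitem{BCK} G.~Ben Arous, M.~Cranston, and W.~S. Kendall. Coupling constructions for hypoelliptic diffusions: two examples. \emph{Proc. Sympos. Pure Math.}, 57:193--212, 1995.

\bibitem{Be} V.~Bentkus. A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.}, 49:311--323, 2005.

\bibitem{BPR} P.~Blanc, M.~Parviainen, and J.~D. Rossi. Asymptotic $C^{1,\gamma}$-regularity for value functions to uniformly elliptic dynamic programming principles. arXiv:2206.09001.

\bibitem{CEG} M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy. Optimal Lipschitz extensions and the infinity Laplacian. \emph{Calc. Var. Partial Differential Equations}, 13:123--139, 2001.

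\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{ES} L.~C. Evans and O.~Savin. $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions. \emph{Calc. Var. Partial Differential Equations}, 32:325--347, 2008.

\bibitem{Li} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LPS} H.~Luiro, M.~Parviainen, and E.~Saksman. Harnack's inequality for $p$-harmonic functions via stochastic games. \emph{Comm. Partial Differential Equations}, 38:1985--2003, 2013.

\bibitem{OAI} OpenAI. Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions. Preprint, github.com/openai/math, 2026.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield, and D.~B. Wilson. Tug-of-war and the infinity Laplacian. \emph{J. Amer. Math. Soc.}, 22:167--210, 2009.

\bibitem{PS} Y.~Peres and S.~Sheffield. Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian. \emph{Duke Math. J.}, 145:91--120, 2008.

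\bibitem{Sa} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{Xu} K.~Xu. Infinity-harmonic functions and inverse mean curvature flow clusters. arXiv:2607.06698.

\end{thebibliography}

\end{document}
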